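\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Polyanalytic ensembles, holomorphic components\\ and edge universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

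\begin{document}

\begin{abstract}
Polyanalytic ensembles are determinantal point processes which extend the eigenvalue process of a random normal matrix from the lowest Landau level to the first $q$ levels. For $q\geq 2$ their scaling limit is known to be universal in the bulk, while at the edge it has been computed for the Gaussian weight. In this paper we prove edge universality for every $q$ and for potentials of class $\mathcal{C}^2$, at each boundary point where the droplet has a tangent half-plane and the Laplacian of the potential is positive. Then we find the universal limits at a hard wall, both when it touches the droplet and when it compresses it. The proofs rest on the decomposition of a polyanalytic function into holomorphic components, which we estimate and approximate one at a time.
\end{abstract}

\maketitle

\noindent AMS Classification 30G30, 60G55, 60B20, 46E22.

\noindent Keywords: Polyanalytic ensemble, poly decomposition, edge universality, Landau levels, hard wall, reproducing kernel.

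\tableofcontents

\section{Introduction}

A function of one complex variable is polyanalytic of order $q$ if it solves the equation $\dbar^qF=0$. Such functions first arose in plane elasticity, and their classical theory is collected in the book \cite{Balk}. The polyanalytic Bergman and Fock spaces were described by Vasilevski \cite{Vas1,Vas2} in terms of Laguerre and Hermite functions. The survey \cite{AF} discusses these spaces and their role in time-frequency analysis.

\medskip
For an electron in a uniform magnetic field, the polyanalytic Fock space of order $q$ is the sum of the first $q$ Landau levels. Placing $n$ electrons in each level gives a determinantal point process, the polyanalytic Ginibre ensemble of Haimi and Hedenmalm \cite{HH}. For a general potential $Q$, the polyanalytic ensemble is defined by the reproducing kernel of the span of the monomials $\overline{z}^kz^j$, with $k<q$ and $j<n$, in $L^2(e^{-mQ})$. When $n=m+O(1)$ tends to infinity the points gather on a compact set, called the droplet. Universality means that the process, magnified around a point of the droplet, has a limit which does not depend on $Q$.

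\medskip
The case $q=1$ is the random normal matrix model. Its bulk was studied in \cite{AHM,Berman}. At the edge, Ameur, Kang and Makarov \cite{AKM} identified the limit under an assumption of translation invariance, and singular boundary points were considered in \cite{AKMW}. Edge universality was proved by Hedenmalm and Wennman \cite{HW}, for real-analytic potentials whose droplet is bounded by a smooth Jordan curve, through an asymptotic expansion of the orthogonal polynomials. Cronvall and Wennman \cite{CW} gave a direct approach which covers droplets with several components and hard walls. Earlier results on walls are in \cite{AKM,Lub,Seo}, and for the edge in several variables we refer to \cite{Molag}.

\medskip
Much less is known for $q\geq2$. For $Q(z)=|z|^2$ the limits in the bulk and at the edge were computed in \cite{HH} from explicit formulas, and the fluctuations were studied in \cite{HaW}. Haimi \cite{Haimi} proved that the bulk limit is universal. To our knowledge, the same question at the edge has remained open for every $q\geq 2$. The tools used for $q=1$ do not apply directly. The function $\log|F|$ need not be subharmonic, so the maximum principle which controls polynomials outside the droplet is lost. Moreover, the raising operator $\partial-m\partial Q$, which generates the higher levels in the Gaussian case, does not in general produce polyanalytic functions.

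\medskip
Here we solve this problem for every fixed $q$. Let $Q$ be of class $\mathcal{C}^2$, write $\Delta=\partial\dbar$, and let $z_0$ be a point where $\Delta Q(z_0)>0$ and the droplet has a tangent half-plane. In Theorem \ref{soft} we show that the correlation kernel, magnified by the factor $\sqrt{m\Delta Q(z_0)}$, has a universal limit. The limiting density at signed distance $x$ from the edge is
$$
\frac1\pi\sum_{k=0}^{q-1}\int_{\sqrt2\,x}^{\infty}h_k(s)^2\,ds,
$$
where $h_k$ are the Hermite functions. Nothing is assumed on the rest of the droplet, which may have holes, cusps and several components. We also treat ensembles confined by a hard wall. If the wall touches the droplet, the Hermite polynomials are replaced by the orthogonal polynomials of a truncated Gaussian weight (Theorem \ref{softhard}). If the wall compresses the droplet, the scale becomes $1/m$ and Laguerre polynomials appear (Theorem \ref{hard}). For $q\geq2$ these two limit theorems appear to be new even for radial potentials. All three follow from one result, Theorem \ref{main}, whose proof is by compactness and gives no rate of convergence.

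\medskip
The strategy has a parallel in the work of Alpay, Colombo, Diki and Sabadini \cite{ACDS} on poly slice monogenic functions and the $PS$-functional calculus. There a problem of higher order is solved by splitting a function into components, applying the theory of order one to each component, and putting the results together. Their Runge theorem is obtained in this way, and one of their Cauchy formulas is built on powers of the real part of the variable. We need only the complex form of these tools, which is classical. We write $F=\sum_k(\Re\zeta)^kf_k$, where $\Re\zeta$ is the coordinate normal to the edge. The components $f_k$ obey the maximum principle, but $F$ controls them only up to a polynomial factor, and most of the work consists in dealing with this factor. In the upper bound for the kernel it disappears after a Fourier transform along the edge. In the lower bound we gain the missing decay by creating zeros of the approximating components and dividing them out.

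\medskip
Other ingredients come from the case $q=1$. The use of the maximum principle together with H\"ormander's estimate goes back to \cite{AHM,Berman}. Limits of kernels were studied through their Hilbert spaces in \cite{AKM}. The plan of matching a Paley--Wiener embedding with a construction of localized polynomials is that of \cite{CW}. Our description of the limit space is modelled on \cite{Vas1,Vas2}. None of the universality theorems recalled above is used in the proofs.

\medskip
The plan of the paper is the following. Section \ref{prel} contains the facts we need on components and on equilibrium measures. In Section \ref{flat} we introduce flat scalings and we estimate the components in the whole plane. In Section \ref{limit} we describe the limit space. In Section \ref{conv} we prove an approximation theorem and the convergence of the kernels. Sections \ref{softsec} and \ref{hardsec} contain the universality theorems.

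\section{Preliminary material}\label{prel}

We write $\zeta=x+iy$, $\zeta'=x'+iy'$ and $\jb{\zeta}=(1+|\zeta|^2)^{1/2}$. We denote by $dA$ the Lebesgue measure and by $B(a,r)$ the open disc with center $a$ and radius $r$. The operator $\Delta=\partial\dbar$ is one quarter of the usual Laplacian. The order $q\geq1$ is fixed, and constants denoted by $C$ never depend on $m$.

A function on a domain is polyanalytic of order $q$ if and only if it is a polynomial in $\overline\zeta$ of degree less than $q$ with holomorphic coefficients, see \cite{Balk}. We use this fact in the following form.

\begin{proposition}[Poly decomposition in powers of the real part]\label{dec}
A polyanalytic function $F$ of order $q$ can be written in a unique way as $F=\sum_{k=0}^{q-1}x^kf_k$, with $f_k$ holomorphic. We have
\begin{equation}\label{comp}
f_k=\frac1{k!}\sum_{j=0}^{q-1-k}\frac{(-x)^j}{j!}\,(2\dbar)^{k+j}F .
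\end{equation}
\end{proposition}
\begin{proof}
For the existence we substitute $\overline\zeta=2x-\zeta$. Since $2\dbar x=1$, the value $(2\dbar)^jF(\zeta)$ is the $j$-th derivative at $X=x$ of the polynomial $X\mapsto\sum_kX^kf_k(\zeta)$. Taylor's formula gives
\begin{equation}\label{taylor}
\sum_{k=0}^{q-1}X^kf_k(\zeta)=\sum_{j=0}^{q-1}(-2)^j\frac{(x-X)^j}{j!}\,\dbar^jF(\zeta).
\end{equation}
Comparing the powers of $X$ we get (\ref{comp}), and hence the uniqueness.
\end{proof}

We call $f_0,\dots,f_{q-1}$ the components of $F$. If $H$ is holomorphic, the components of $Fe^{-H}$ are $f_ke^{-H}$.

\begin{remark}
Applying Cauchy's formula in $\zeta$ to (\ref{taylor}), and then taking $X=\Re z$, one obtains the polyanalytic Cauchy formula with kernels $(\Re(\zeta-z))^j/(j!\,(\zeta-z))$ which is extended to the Clifford setting in \cite{ACDS}.
\end{remark}

Local estimates like the next one are well known, see for instance \cite{HH2}. We give the short proof.

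\begin{lemma}[Local estimate of the components]\label{local}
Let $F$ be polyanalytic of order $q$ on $B(b,r)$. Then
$$
|f_k(b)|\leq C\jb{b}^{q-1}\|F\|_{L^2(B(b,r))},\qquad k=0,\dots,q-1,
$$
where $C$ depends only on $q$ and $r$.
\end{lemma}
\begin{proof}
By (\ref{comp}) it is enough to bound $\dbar^jF(b)$ by $C\|F\|_{L^2(B(b,r))}$ for $j<q$, and for this we may take $b=0$. Write $F=\sum_{k<q}\sum_{l\geq0}c_{k,l}\overline\zeta^k\zeta^l$. For $0<s<r$ we have
$$
\frac1{2\pi}\int_0^{2\pi}F(se^{i\theta})e^{ij\theta}\,d\theta=\sum_{k=j}^{q-1}c_{k,k-j}\,s^{2k-j}.
$$
This polynomial in $s$ has degree less than $2q$, and its norm in $L^2((0,r),s\,ds)$ is at most $\|F\|_{L^2(B(0,r))}$. So its coefficients are bounded by $C\|F\|_{L^2(B(0,r))}$. The coefficient of $s^j$ is $c_{j,0}=\dbar^jF(0)/j!$.
\end{proof}

The example $F=(x-\Re b)^{q-1}$ shows that the factor $\jb{b}^{q-1}$ cannot be removed. We now turn to the ensembles.

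\begin{definition}
A nonempty closed set $D\subseteq\cc$ is thick if there are $\kappa,r_0>0$ such that $D\cap B(a,r)$ contains a disc of radius $\kappa r$ for every $a\in D$ and $0<r<r_0$.
\end{definition}

\begin{assumption}
Throughout the paper $D$ is a thick set and $Q\in\mathcal{C}^2(\cc)$ is a real function with
$$
\liminf_{z\to\infty}\frac{Q(z)}{\log|z|^2}>1 .
$$
The parameter $m$ tends to infinity along a sequence, and the integer $n=n(m)$ satisfies $|n-m|\leq d$ for a fixed integer $d$. All statements are meant for large $m$.
\end{assumption}

The points are confined to $D$, so that $\partial D$ is a hard wall. The usual ensemble, with no wall, corresponds to $D=\cc$.

\begin{definition}[The polyanalytic ensemble]
Let $\Pol_n$ be the space of holomorphic polynomials of degree less than $n$, and let
$$
\Pol_{n,q}=\Pol_n+\overline z\,\Pol_n+\dots+\overline z^{q-1}\Pol_n\subset L^2(D,e^{-mQ}dA).
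$$
The polyanalytic ensemble is the determinantal point process on $D$ with correlation kernel
$$
\KK_m(z,z')=\sum_{j=1}^{nq}e_j(z)\overline{e_j(z')}\,e^{-m(Q(z)+Q(z'))/2},
$$
where $(e_j)$ is an orthonormal basis of $\Pol_{n,q}$. We set $\KK_m=0$ outside $D\times D$.
\end{definition}

\begin{theorem}[The equilibrium measure, see \cite{ST,HM}]\label{equil}
There is a unique probability measure $\mu$ on $D$ which minimizes
$$
\iint\log\frac1{|z-z'|}\,d\mu(z)\,d\mu(z')+\int Q\,d\mu .
$$
Its support $S$, called the droplet, is compact. For a suitable constant $c$, the subharmonic function $V(z)=c+\int\log|z-z'|^2\,d\mu(z')$ has the following properties.

(I) $V$ is continuous on $\cc$, $V\leq Q$ on $D$, and $V=Q$ on $S$.

(II) If $D=\cc$, then $\Delta V=1_S\,\Delta Q$ in the sense of distributions.
\end{theorem}
\begin{proof}
The existence of $\mu$, its uniqueness, the compactness of $S$ and the inequalities $V\geq Q$ on $S$ and $V\leq Q$ quasi-everywhere on $D$ are in \cite[Theorem I.1.3]{ST}. For $a\in D$ we apply the sub-mean value inequality on $B(a,r)$ and we let $r\to0$. Thickness and upper semicontinuity give $V(a)\leq\kappa^2Q(a)+(1-\kappa^2)V(a)$, so $V(a)\leq Q(a)$. Hence $V=Q$ on $S$, and $V$ is continuous on $\cc$ by the continuity principle for potentials. Point (II) is proved in \cite[Section 3]{HM}.
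\end{proof}

\begin{theorem}[{\cite[Theorem 4.4.2]{Hor}}]\label{horm}
Let $\psi$ be subharmonic on $\cc$ and let $v\in L^2(\cc,e^{-\psi}dA)$. Then the equation $\dbar u=v$ has a solution with
$$
\int_\cc|u|^2\jb{\zeta}^{-4}e^{-\psi}\,dA\leq\int_\cc|v|^2e^{-\psi}\,dA .
$$
\end{theorem}

\section{Flat scalings and the growth of the components}\label{flat}

A scaling consists of affine maps $T_m\zeta=z_m+\lambda_m\zeta$, with $\lambda_m\neq0$ and $m|\lambda_m|^2$ bounded, and of holomorphic polynomials $\gamma_m$. We set $D_m=T_m^{-1}D$, $S_m=T_m^{-1}S$ and
$$
w_m=1_{D_m}\exp\big(-mQ\circ T_m+2\Re\gamma_m\big),\qquad \psi_m=mV\circ T_m-2\Re\gamma_m .
$$
The function $\psi_m$ is continuous and subharmonic, and it is harmonic outside $S_m$. For each fixed $m$ we have
\begin{equation}\label{basic}
w_m\leq e^{-\psi_m}\ \ \text{on }\cc,\qquad \psi_m+2\Re\gamma_m=m\log|\zeta|^2+O(1)\ \ \text{as }\zeta\to\infty .
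\end{equation}
Let $\mathcal{E}_m=e^{-\gamma_m}\Pol_{n,q}$, with the norm $\|\cdot\|_m$ of $L^2(w_m\,dA)$, and let $K_m$ be its reproducing kernel. The map $P\mapsto\lambda_me^{-\gamma_m}P\circ T_m$ is unitary from $\Pol_{n,q}$ onto $\mathcal{E}_m$. So the rescaled correlation kernel
$$
\widetilde\KK_m(\zeta,\zeta'):=|\lambda_m|^2\,e^{-i\Im\gamma_m(\zeta)}\,\KK_m(T_m\zeta,T_m\zeta')\,e^{i\Im\gamma_m(\zeta')}
$$
is equal to $K_m(\zeta,\zeta')\sqrt{w_m(\zeta)w_m(\zeta')}$. The unimodular factors cancel in the determinants which give the correlation functions.

\begin{definition}[Flat scalings]
A scaling is flat if the following conditions hold.

(F1) There are $\ell\in(-\infty,+\infty]$ and a positive continuous function $w$ on $(-\infty,\ell)$ such that $w_m(\zeta)\to w(x)$ locally uniformly in $\Omega=\{x<\ell\}$, and $w_m\to0$ almost everywhere outside $\Omega$.

(F2) There is $\Phi:\rr\to\rr$ such that $\psi_m(\zeta)\to\Phi(x)$ locally uniformly in $\cc$.

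(F3) We have $m|Q(z)-V(z)|\leq C$ whenever $\dist(z,S)\leq|\lambda_m|$.
\end{definition}

These conditions do not involve $q$. A flat scaling is fixed until the end of Section \ref{conv}. The next result replaces the maximum principle for the functions in $\mathcal{E}_m$.

\begin{theorem}[Growth of the components]\label{growth}
Let $N=q+d$. The components of every $F\in\mathcal{E}_m$ satisfy
$$
|f_k(\zeta)|\leq C\,\|F\|_m\,\jb{\zeta}^Ne^{\psi_m(\zeta)/2},\qquad\text{for any }\ \zeta\in\cc .
$$
\end{theorem}
\begin{proof}
Fix $\zeta_0$ with $\overline{B(\zeta_0,2)}\subset\Omega$ and put $\rho(\zeta)=\max(1,|\zeta-\zeta_0|)$, which is comparable to $\jb{\zeta}$. We have to bound the continuous function
$$
v=|f_k|\,e^{-\psi_m/2}\rho^{-N}.
$$

\medskip
Step 1. Substituting $\overline\zeta=2x-\zeta$ we see that $e^{\gamma_m}f_k$ is a polynomial of degree less than $n+q\leq m+N$. By (\ref{basic}), $v$ tends to zero at infinity. We may assume that its maximum $M$ is positive. The function $\log v$ is subharmonic outside the compact set $S_m\cup\partial B(\zeta_0,1)$, so $M=v(a)$ for some point $a$ of this set.

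\medskip
Step 2. Suppose that $a\in\partial B(\zeta_0,1)$. On $B(\zeta_0,2)$ the functions $1/w_m$ and $\psi_m$ are uniformly bounded, by (F1) and (F2). Lemma \ref{local} on $B(a,1)$ gives $M\leq C\|F\|_m$.

\medskip
Step 3. Suppose that $a\in S_m$. The second derivatives of $Q$ are bounded near $S$, and $m|\lambda_m|^2$ is bounded. So on $B(a,1)$ the function $mQ\circ T_m$ differs by at most $C$ from its Taylor polynomial of order one at $a$. By (F3) the same is true for $mV\circ T_m$. Hence there are a holomorphic polynomial $H$ and a constant $A\geq1$, the latter independent of $m$ and $a$, such that
$$
A^{-1}\leq|e^{-H}|\,e^{\psi_m/2}\leq A\ \ \text{on }B(a,1),\qquad |e^{-H}|^2\leq A\,w_m\ \ \text{on }B(a,1)\cap D_m .
$$
The holomorphic function $g=\rho(a)^{-N}f_ke^{-H}$ satisfies $|g(a)|\geq M/A$. It also satisfies $|g|\leq2^NAM$ on $B(a,1)$, because $\rho\leq2\rho(a)$ there. By the Schwarz lemma, $|g(\zeta)-g(a)|\leq2^{N+1}AM|\zeta-a|$, and so
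$$
|g|\geq\frac M{2A}\ \ \text{on }B(a,r),\qquad r=2^{-N-2}A^{-2}.
$$
Since $D$ is thick and $\lambda_m\to0$, the set $B(a,r)\cap D_m$ contains a disc $B(b,\kappa r)$. We apply Lemma \ref{local} to $Fe^{-H}$ on this disc and we obtain
$$
\frac M{2A}\leq|g(b)|\leq C\rho(a)^{-N}\jb{b}^{q-1}\|F\|_m\leq C\|F\|_m .
$$
\end{proof}

\section{The limit space and its reproducing kernel}\label{limit}

The function $\Phi(x)$ is subharmonic, so $\Phi$ is convex. We set
$$
t_\pm=\lim_{x\to\pm\infty}\frac{\Phi(x)}{2x}\in[-\infty,+\infty],\qquad I=(t_-,t_+),
$$
and we allow $I$ to be empty. By (\ref{basic}) we have $w\leq e^{-\Phi}$. For each compact subset of $I$ there are $C,\varepsilon>0$ such that, for $t$ in this subset,
\begin{equation}\label{decay}
e^{2tx-\Phi(x)}\leq Ce^{-\varepsilon|x|},\qquad x\in\rr .
\end{equation}

\begin{definition}[The kernels $\Pi_t$]
For $t\in I$ we give the polynomials in the real variable $x$ the inner product
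$$
(P,R)_t=\int_{-\infty}^{\ell}P(x)\overline{R(x)}\,e^{2tx}w(x)\,dx .
$$
If $p_{k,t}$ are the corresponding real orthonormal polynomials, we set
$$
\Pi_t(x,x')=\sum_{k=0}^{q-1}p_{k,t}(x)\,p_{k,t}(x').
$$
\end{definition}

By (\ref{decay}), the Gram matrix of $1,x,\dots,x^{q-1}$ for $(\cdot,\cdot)_t$ is finite, positive definite and continuous in $t\in I$.

\begin{definition}[The limit space]
A test function is a function $F=\sum_{k<q}x^kg_k$ whose components have the form
\begin{equation}\label{test}
g(\zeta)=\int_I\phi(t)e^{t\zeta}\,dt,\qquad\phi\in\mathcal{C}_c^\infty(I).
\end{equation}
The limit space $\mathcal{H}$ is the closure of the test functions in $L^2(\Omega,w(x)\,dA)$. Its norm is denoted by $\|\cdot\|$.
\end{definition}

Integration by parts shows that $\zeta g$ has the form (\ref{test}) when $g$ does. So (\ref{decay}) gives
\begin{equation}\label{rapid}
|g(\zeta)|\leq C_j\jb{\zeta}^{-j}e^{\Phi(x)/2},\qquad\text{for every }\ j\geq0 .
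\end{equation}
In particular, the test functions do belong to $L^2(\Omega,w\,dA)$. By Lemma \ref{local}, the elements of $\mathcal{H}$ are polyanalytic on $\Omega$ and the evaluations at points of $\Omega$ are bounded.

\begin{lemma}[A Paley--Wiener lemma]\label{PW}
Let $f$ be entire with $|f(\zeta)|\leq C\jb{\zeta}^Ne^{\Phi(x)/2}$. There is a distribution $\phi$ on $\rr$, supported in $\{t_-\leq t\leq t_+\}$, such that for every $x\in\rr$ the Fourier transform of $y\mapsto f(x+iy)$, taken with the kernel $e^{-ity}$, is $2\pi e^{tx}\phi(t)$.
\end{lemma}
\begin{proof}
For $\chi\in\mathcal{C}_c^\infty(\rr)$ let $\widetilde\chi(\zeta)=\int\chi(t)e^{-t\zeta}dt$. Integrating by parts we get
$$
|\widetilde\chi(\zeta)|\leq C\jb{\zeta}^{-N-2}\max_{t\in\operatorname{supp}\chi}e^{-tx}.
$$
By Cauchy's theorem, the quantity
$$
\phi(\chi)=\frac1{2\pi}\int_\rr f(x+iy)\,\widetilde\chi(x+iy)\,dy
$$
does not depend on $x$. This defines $\phi$ and proves the formula for the Fourier transform. If $\chi$ is supported in $[t_0,\infty)$ with $t_0>t_+$, then $|\phi(\chi)|\leq Ce^{\Phi(x)/2-t_0x}$ for $x>0$, and the right hand side tends to zero as $x\to+\infty$. If $\chi$ is supported in $(-\infty,t_0]$ with $t_0<t_-$, the same bound holds for $x<0$ and we let $x\to-\infty$.
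\end{proof}

\begin{theorem}[Description of the limit space]\label{space}
(I) The reproducing kernel of $\mathcal{H}$ is
\begin{equation}\label{kernel}
K(\zeta,\zeta')=\frac1{2\pi}\int_I\Pi_t(x,x')\,e^{t(\zeta+\overline{\zeta'})}\,dt,\qquad\zeta,\zeta'\in\Omega .
\end{equation}

(II) Let $F=\sum_{k<q}x^kf_k$ have entire components with $|f_k(\zeta)|\leq C\jb{\zeta}^Ne^{\Phi(x)/2}$. If the restriction of $F$ to $\Omega$ belongs to $L^2(\Omega,w\,dA)$, then it belongs to $\mathcal{H}$.
\end{theorem}
\begin{proof}
Let $\mathcal{L}$ be the Hilbert space of the measurable families of polynomials $P_t(x)=\sum_{k<q}\phi_k(t)x^k$, $t\in I$, such that
$$
\|P\|_{\mathcal{L}}^2=2\pi\int_I(P_t,P_t)_t\,dt<\infty .
$$
The families with $\phi_k\in\mathcal{C}_c^\infty(I)$ are dense in $\mathcal{L}$, because the Gram matrix is continuous and positive definite. Such a family gives the test function $F(\zeta)=\int_IP_t(x)e^{t\zeta}dt$, and Plancherel's theorem in the variable $y$ shows that $\|F\|=\|P\|_{\mathcal{L}}$. So this correspondence extends to a unitary map from $\mathcal{L}$ onto $\mathcal{H}$.

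\medskip
Step (I). For $\zeta'\in\Omega$ put $E^{\zeta'}_t=(2\pi)^{-1}e^{t\overline{\zeta'}}\,\Pi_t(\cdot,x')$. For test functions we have
$$
F(\zeta')=2\pi\int_I(P_t,E_t^{\zeta'})_t\,dt .
$$
The evaluation at $\zeta'$ is bounded, so it is represented by an element of $\mathcal{L}$, and by this identity that element is $E^{\zeta'}$. Hence $K(\zeta,\zeta')$ is the inner product in $\mathcal{L}$ of $E^{\zeta'}$ and $E^{\zeta}$, which is (\ref{kernel}).

\medskip
Step (II). Let $\phi_k$ be the distribution associated with $f_k$ in Lemma \ref{PW}. The Fourier transform of $y\mapsto F(x+iy)$ is
$$
2\pi e^{tx}\sum_{k=0}^{q-1}x^k\phi_k(t),
$$
and by Fubini's theorem it belongs to $L^2(\rr)$ for almost every $x<\ell$. We choose $q$ distinct such values of $x$ and we invert the Vandermonde matrix. It follows that each $\phi_k$ is a function in $L^2_{\rm loc}(\rr)$, and so it vanishes almost everywhere outside $I$. By Plancherel's theorem, $P_t=\sum_k\phi_k(t)x^k$ belongs to $\mathcal{L}$, and $\|F-F'\|=\|P-P'\|_{\mathcal{L}}$ for every test function $F'$ with family $P'$. The right hand side can be made arbitrarily small.
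\end{proof}

\section{Approximation of the components and convergence of the kernels}\label{conv}

We now show that every test function is a limit of elements of $\mathcal{E}_m$ with no loss of norm. As in the Runge theorem of \cite{ACDS}, we approximate each component separately. Here the factors $x^k$ are unbounded, so the approximating components must have some additional decay.

\begin{lemma}[Approximation of one component]\label{one}
Let $g$ be of the form (\ref{test}). There are functions $g_m\in e^{-\gamma_m}\Pol_{n-q}$ such that $g_m\to g$ locally uniformly in $\cc$ and
\begin{equation}\label{moment}
\int_\cc|g_m|^2\jb{\zeta}^{2q}e^{-\psi_m}\,dA\leq C .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $g\neq0$. Put $G=\zeta^{N+2}g$, where $N=q+d$. By (\ref{rapid}), the function $|G|^2e^{-\Phi}$ is integrable on $\cc$.

\medskip
Step 1. By (F2) we can choose $R_m\to\infty$ so slowly that $|\psi_m-\Phi|\leq1$ on $B(0,R_m+2)$. Let $0\leq\chi_m\leq1$ be smooth, supported in this disc and equal to $1$ on $B(0,R_m)$, with $|\dbar\chi_m|\leq1$. Theorem \ref{horm} gives a solution of $\dbar u_m=G\,\dbar\chi_m$ such that
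$$
\int_\cc|u_m|^2\jb{\zeta}^{-4}e^{-\psi_m}\,dA\leq e\int_{|\zeta|\geq R_m}|G|^2e^{-\Phi}\,dA\longrightarrow0 .
$$
The function $G_m=\chi_mG-u_m$ is entire, and
\begin{equation}\label{Gm}
\int_\cc|G_m|^2\jb{\zeta}^{-4}e^{-\psi_m}\,dA\leq C .
\end{equation}
By (\ref{basic}), $|e^{\gamma_m}G_m|^2\jb{\zeta}^{-2m-4}$ is integrable, so $e^{\gamma_m}G_m$ is a polynomial of degree less than $m+1$. Moreover $G_m\to G$ in $L^2_{\rm loc}(\cc)$, and hence locally uniformly.

\medskip
Step 2. The function $G$ vanishes at the origin to order at least $N+2$. By Hurwitz's theorem, $G_m$ has zeros $a_{m,1},\dots,a_{m,N+2}$, counted with multiplicity, which tend to $0$. We define the entire function
$$
g_m(\zeta)=\frac{G_m(\zeta)}{(\zeta-a_{m,1})\cdots(\zeta-a_{m,N+2})}.
$$
Then $e^{\gamma_m}g_m$ is a polynomial of degree less than $m-N-1<n-q$. We have $g_m\to g$ uniformly on each circle centered at $0$, and so locally uniformly by the maximum principle. This bounds the part of the integral (\ref{moment}) over the unit disc. For $|\zeta|\geq1$ we have $|g_m|\leq C\jb{\zeta}^{-q-2}|G_m|$, so the remaining part is bounded by (\ref{Gm}).
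\end{proof}

\begin{theorem}[Approximation of test functions]\label{runge}
For every test function $F$ there are $F_m\in\mathcal{E}_m$ such that $F_m\to F$ locally uniformly in $\cc$ and $\|F_m\|_m\to\|F\|$.
\end{theorem}
\begin{proof}
Let $g_{k,m}$ be the approximations of the components of $F$ given by Lemma \ref{one}, and let $F_m=\sum_{k<q}x^kg_{k,m}$. Since $x^k\Pol_{n-q}\subset\Pol_{n,q}$ for $k<q$, we have $F_m\in\mathcal{E}_m$, and $F_m\to F$ locally uniformly. The weights $w_m\leq e^{-\psi_m}$ are locally uniformly bounded. So (F1) and dominated convergence give, for every $R>0$,
$$
\int_{B(0,R)}|F_m|^2w_m\,dA\longrightarrow\int_{B(0,R)\cap\Omega}|F|^2w\,dA .
$$
By (\ref{moment}) we have $\int|F_m|^2\jb{\zeta}^2w_m\,dA\leq C$. Hence the complement of $B(0,R)$ contributes at most $CR^{-2}$ to $\|F_m\|_m^2$, and we let $R\to\infty$.
\end{proof}

\begin{theorem}[Convergence of the kernels]\label{main}
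For every flat scaling we have
$$
\lim_{m\to\infty}\widetilde\KK_m(\zeta,\zeta')=\frac{\sqrt{w(x)w(x')}}{2\pi}\int_I\Pi_t(x,x')\,e^{t(\zeta+\overline{\zeta'})}\,dt,
$$
locally uniformly in $\Omega\times\Omega$. The kernels $K_m$ and $\widetilde\KK_m$ are locally uniformly bounded in $\cc\times\cc$.
\end{theorem}
\begin{proof}
By Theorem \ref{growth} and (F2), the components of the functions in the unit balls of the spaces $\mathcal{E}_m$ are locally uniformly bounded. By Cauchy's estimates, these functions are uniformly bounded and uniformly Lipschitz on each disc. By duality, the same holds for the maps $\zeta'\mapsto K_m(\cdot,\zeta')\in\mathcal{E}_m$. So the kernels $K_m$ are locally uniformly bounded and equicontinuous, and it is enough to prove that $K_m\to K$ pointwise in $\Omega\times\Omega$.

Fix $\zeta'\in\Omega$. By Montel's theorem, every subsequence has a further subsequence along which the components of $K_m(\cdot,\zeta')$ converge locally uniformly in $\cc$. Let $F$ be the resulting limit of $K_m(\cdot,\zeta')$. By Theorem \ref{growth} its components are bounded by $C\jb{\zeta}^Ne^{\Phi/2}$, and by Fatou's lemma
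$$
\int_\Omega|F|^2w\,dA\leq\lim\|K_m(\cdot,\zeta')\|_m^2=\lim K_m(\zeta',\zeta')=F(\zeta').
$$
Hence $F\in\mathcal{H}$, by Theorem \ref{space} (II).

Now let $G$ be a test function with $\|G\|\leq1$, and let $G_m$ be given by Theorem \ref{runge}. Passing to the limit in the inequality $|G_m(\zeta')|^2\leq K_m(\zeta',\zeta')\|G_m\|_m^2$, we get $|G(\zeta')|^2\leq F(\zeta')$. The test functions are dense in $\mathcal{H}$, so $K(\zeta',\zeta')\leq F(\zeta')$. Therefore
$$
\|F-K(\cdot,\zeta')\|^2=\|F\|^2-2F(\zeta')+K(\zeta',\zeta')\leq0 .
$$
Thus every such limit $F$ is equal to $K(\cdot,\zeta')$ on $\Omega$, and the whole sequence converges.
\end{proof}

\begin{corollary}
For every flat scaling the following statements hold.

(I) The correlation functions of the rescaled ensemble converge, locally uniformly for points in $\Omega$, to those of the determinantal process with the kernel of Theorem \ref{main}.

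(II) Theorem \ref{main} holds for the ensemble of the single level $\Pol_{n,q}\ominus\Pol_{n,q-1}$, with $p_{q-1,t}(x)p_{q-1,t}(x')$ in place of $\Pi_t(x,x')$.

(III) If $I\neq\emptyset$ and $\zeta'\in\Omega$, the Berezin densities $|\widetilde\KK_m(\cdot,\zeta')|^2/\widetilde\KK_m(\zeta',\zeta')$ converge in $L^1(\cc)$.
\end{corollary}
\begin{proof}
For (I) we take determinants. For (II) we subtract the statements for the orders $q$ and $q-1$. In (III) we have probability densities which converge almost everywhere to the probability density $1_\Omega\,|K(\cdot,\zeta')|^2w/K(\zeta',\zeta')$, so Scheff\'e's lemma applies.
\end{proof}

\section{Universality at soft edges}\label{softsec}

In this section $S$ and $V$ are those of the problem with no wall. They do not change if $\cc$ is replaced by a thick set $D\supseteq S$, because $\mu$ is still a minimizer. Let $z_m\to z_0$, where $\Delta Q(z_0)>0$, and let
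\begin{equation}\label{softscale}
|\lambda_m|=\frac1{\sqrt{m\Delta Q(z_0)}},\qquad
\gamma_m(\zeta)=\frac m2Q(z_m)+m\lambda_m\partial Q(z_m)\,\zeta+\frac{m\lambda_m^2\partial^2Q(z_m)-1}2\,\zeta^2 .
\end{equation}
Taylor's formula and the identity $|\zeta|^2+\Re(\zeta^2)=2x^2$ give
\begin{equation}\label{gauss}
mQ(T_m\zeta)-2\Re\gamma_m(\zeta)\longrightarrow2x^2,\qquad\text{locally uniformly in }\cc .
\end{equation}

\begin{definition}
The droplet has a tangent half-plane at $z_0$, with outer normal $\nu$, $|\nu|=1$, if the indicator function of $(S-z_0)/(r\nu)$ converges in $L^1_{\rm loc}(\cc)$ to that of $\{x<0\}$ as $r\to0^+$.
\end{definition}

This holds, for example, if near $z_0$ the droplet is one side of an arc of class $\mathcal{C}^1$ through $z_0$.

\begin{lemma}\label{profile}
Suppose that $1_{S_m}$ converges in $L^1_{\rm loc}(\cc)$ to the indicator function of $\{x\in J\}$, where $J$ is a nonempty open interval. Then (F2) and (F3) hold, with
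$$
\Phi(x)=2x^2-2\dist(x,J)^2,\qquad I=2J .
$$
\end{lemma}
\begin{proof}
By Theorem \ref{equil}, the continuous function $U=Q-V$ is nonnegative and vanishes on $S$, and $\Delta U=1_{\cc\setminus S}\,\Delta Q$ is locally bounded. Let $a\in S$ and $r\leq1$. On $B(a,2r)$ the function $U$ differs by at most $Cr^2$ from the Poisson integral of its boundary values. This Poisson integral is nonnegative and is at most $Cr^2$ at $a$. By Harnack's inequality, $U\leq Cr^2$ on $B(a,r)$, and this proves (F3).

Let $U_m=mU\circ T_m$. The sets $S_m$ meet a fixed disc, so the same estimate shows that the functions $U_m$ are locally uniformly bounded. So are their Laplacians, and hence the sequence is relatively compact for locally uniform convergence. Let $U_\infty$ be a limit point. Every point of $\{x\in J\}$ is a limit of points of $S_m$, so $U_\infty$ vanishes there. Moreover, $\Delta U_\infty$ is the indicator function of $\{x\notin J\}$. Thus $U_\infty-2\dist(x,J)^2$ is harmonic on $\cc$ and vanishes on an open set, so it is zero. Together with (\ref{gauss}), this proves (F2). Finally, $\Phi'(x)/4$ is the point of $\overline J$ nearest to $x$, which gives $I=2J$.
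\end{proof}

\subsection{The edge with no wall}

We denote by $h_k$ the Hermite functions, obtained by orthonormalizing the functions $s^ke^{-s^2/2}$ in $L^2(\rr)$.

\begin{theorem}[Soft edge universality]\label{soft}
Let $D=\cc$ and $\Delta Q(z_0)>0$, and consider the scaling (\ref{softscale}).

(I) Suppose that the droplet has a tangent half-plane at $z_0$ with outer normal $\nu$. Take $z_m=z_0$ and $\lambda_m=\nu|\lambda_m|$. Then, locally uniformly in $\cc\times\cc$,
\begin{equation}\label{softlimit}
\lim_{m\to\infty}\widetilde\KK_m(\zeta,\zeta')=\frac{\sqrt2}\pi\sum_{k=0}^{q-1}\int_{-\infty}^0h_k\big(\sqrt2(x-s)\big)\,h_k\big(\sqrt2(x'-s)\big)\,e^{2is(y-y')}\,ds .
\end{equation}

(II) More generally, under the hypothesis of Lemma \ref{profile}, formula (\ref{softlimit}) holds with the integral taken over $J$.
\end{theorem}
\begin{proof}
It is enough to prove (II). By (\ref{gauss}), condition (F1) holds with $\ell=+\infty$ and $w(x)=e^{-2x^2}$. So the scaling is flat by Lemma \ref{profile}. For $t=2s$, the functions $p_{k,t}(x)e^{tx-x^2}$ are obtained by orthonormalizing $x^ke^{-(x-s)^2}$ in $L^2(\rr)$. Up to sign, they are equal to $2^{1/4}h_k(\sqrt2(x-s))$. We insert them in Theorem \ref{main} and we use $dt=2\,ds$.
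\end{proof}

\begin{remark}
In (II), the case $J=\rr$ is the bulk limit of \cite{Haimi}. Bounded intervals occur when $z_m$ approaches a cusp or a double point of the boundary at a suitable rate. For $q=1$ these scalings were studied in \cite{AKMW}.
\end{remark}

\begin{remark}[The case $q=2$]
For $q=1$ the diagonal of (\ref{softlimit}) is the familiar profile $\frac1{2\pi}\operatorname{erfc}(\sqrt2\,x)$. For $q=2$ we use $h_1(s)^2=2\pi^{-1/2}s^2e^{-s^2}$ and we find the density
$$
\frac1\pi\Big(\operatorname{erfc}(\sqrt2\,x)+\sqrt{\tfrac2\pi}\;x\,e^{-2x^2}\Big).
$$
\end{remark}

\subsection{The edge with a wall touching the droplet}

For $s\in\rr$, let $\eta_{k,s}$ be the real functions obtained by orthonormalizing $x^ke^{-(x-s)^2}$, $k=0,1,\dots$, in $L^2(-\infty,0)$.

\begin{theorem}[Universality at a wall touching the droplet]\label{softhard}
Let $z_0$, $\nu$ and the scaling be as in Theorem \ref{soft} (I). Let $D\supseteq S$ be a thick set which, near $z_0$, is one side of an arc of class $\mathcal{C}^1$ through $z_0$, with outer normal $\nu$ at $z_0$. Then the ensemble confined to $D$ satisfies
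$$
\lim_{m\to\infty}\widetilde\KK_m(\zeta,\zeta')=\frac1\pi\sum_{k=0}^{q-1}\int_{-\infty}^0\eta_{k,s}(x)\,\eta_{k,s}(x')\,e^{2is(y-y')}\,ds,
$$
locally uniformly for $x,x'<0$.
\end{theorem}
\begin{proof}
For large $m$, the set $D_m$ contains any given compact subset of $\{x<0\}$ and omits any given point of $\{x>0\}$. By (\ref{gauss}), condition (F1) holds with $\ell=0$ and $w(x)=e^{-2x^2}$. Lemma \ref{profile} gives (F2) and (F3), with $I=(-\infty,0)$. For $t=2s$ we have $p_{k,t}(x)e^{tx-x^2}=\pm\eta_{k,s}(x)$, and we apply Theorem \ref{main}.
\end{proof}

\section{Universality at hard edges}\label{hardsec}

In this section $D$ is a closed region, bounded or not, whose boundary consists of finitely many disjoint Jordan curves of class $\mathcal{C}^2$, and which lies locally on one side of its boundary. Such a set is thick. The objects $\mu$, $S$ and $V$ now refer to $D$, and the wall may carry part of the mass of $\mu$.

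\begin{lemma}\label{wall}
(I) The function $V$ is Lipschitz on $\cc$.

(II) Let $z_0\in\partial D$, with outer normal $\nu$, and suppose that $S$ contains an open arc of $\partial D$ around $z_0$. Then there are real numbers $\alpha\geq0$ and $\beta$ such that
\begin{equation}\label{slopes}
(V-Q)(z_0+\nu\zeta)=\begin{cases}2\alpha x+o(|\zeta|),&x\leq0,\\ 2\beta x+o(|\zeta|),&x\geq0,\end{cases}
\qquad\text{as }\zeta\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Step (I). Choose $r>0$ such that every point of $\partial D$ lies on the boundary of a closed disc of radius $r$ contained in $D$. Let $z\notin D$ with $\dist(z,D)\leq r$, and let $c$ be the center of such a disc at a point of $\partial D$ nearest to $z$. Then $|z-c|=r+\dist(z,D)$. For a large constant $A$, independent of $z$, the function
$$
V-Q+A\big(|\cdot-c|^2-r^2\big)
$$
is subharmonic on the annulus with center $c$ and radii $r$ and $2r$. It is nonpositive on the inner circle and at most $C$ on the outer one. Comparing it with a multiple of $\log(|\cdot-c|/r)$, we get $V(z)\leq Q(z)+C\dist(z,D)$. This inequality also holds for $z\in D$.

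Since $V=Q$ on $S$, it follows that $V(a+\tau)\leq V(a)+C|\tau|$ for $a\in S$ and $|\tau|\leq r$. The continuous function $V(\cdot+\tau)-V$ is subharmonic outside $S$ and tends to zero at infinity. So it is at most $C|\tau|$ on $\cc$.

\medskip
Step (II). Let $a\in S$ be an interior point of $D$. For small $s$, Jensen's formula and Theorem \ref{equil} (I) give
$$
2\log2\;\mu(B(a,s))\leq\frac1{2\pi}\int_0^{2\pi}\big(V(a+2se^{i\theta})-V(a)\big)\,d\theta
\leq\frac1{2\pi}\int_0^{2\pi}\big(Q(a+2se^{i\theta})-Q(a)\big)\,d\theta\leq Cs^2,
$$
with $C$ independent of $a$. Hence $\mu\leq C\,dA$ in the interior of $D$. Near $z_0$, the function $V-Q$ is therefore Lipschitz, vanishes on $\partial D$, and has bounded Laplacian on each side of $\partial D$. By the boundary regularity for the Dirichlet problem \cite[Corollary 8.36]{GT}, it is of class $\mathcal{C}^1$ up to $\partial D$ from each side. Its tangential derivative is zero, so (\ref{slopes}) holds. We have $\alpha\geq0$ because $V\leq Q$ on $D$.
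\end{proof}

We denote by $L_k$ the Laguerre polynomials, which are orthonormal in $L^2((0,\infty),e^{-s}ds)$.

\begin{theorem}[Hard edge universality]\label{hard}
Let $z_0$, $\nu$, $\alpha$ and $\beta$ be as in Lemma \ref{wall} (II), and consider the scaling
$$
T_m\zeta=z_0+\frac{\nu\zeta}m,\qquad\gamma_m(\zeta)=\frac m2Q(z_0)+\nu\,\partial Q(z_0)\,\zeta .
$$
Then $\alpha\leq\beta$ and, locally uniformly for $x,x'<0$,
$$
\lim_{m\to\infty}\widetilde\KK_m(\zeta,\zeta')=\frac1\pi\sum_{k=0}^{q-1}\int_\alpha^\beta L_k(-2tx)\,L_k(-2tx')\,e^{t(\zeta+\overline{\zeta'})}\,t\,dt .
$$
\end{theorem}
\begin{proof}
By Taylor's formula, $mQ\circ T_m-2\Re\gamma_m\to0$ locally uniformly. So (F1) holds with $\ell=0$ and $w=1$. By (\ref{slopes}), condition (F2) holds with $\Phi(x)=2\alpha x$ for $x\leq0$ and $\Phi(x)=2\beta x$ for $x\geq0$. Since $\Phi$ is convex, we have $\alpha\leq\beta$ and $I=(\alpha,\beta)\subset(0,\infty)$. Condition (F3) follows from Lemma \ref{wall} (I), because $V=Q$ on $S$. The orthonormal polynomials for the weight $e^{2tx}$ on $(-\infty,0)$ are $\sqrt{2t}\,L_k(-2tx)$, and we apply Theorem \ref{main}.
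\end{proof}

\begin{remark}
The number $(\beta-\alpha)/2\pi$ is the density at $z_0$, with respect to arc length, of the part of $\mu$ carried by the wall. If the droplet fills $D$ near $z_0$, then $\alpha=0$. In this case, when $\beta>0$, a further dilation by $\beta$ turns the interval of integration into $(0,1)$, and the limit depends only on $q$.
\end{remark}

\begin{remark}
Let $D$ be compact and bounded by a single curve, and let $Q=0$ near $D$. Then $\KK_m$ is the kernel of the polyanalytic Bergman polynomials of $D$. Here $S=\partial D$, $\alpha=0$ and $\beta=|\varphi'(z_0)|$, where $\varphi$ maps the exterior of $D$ conformally onto the exterior of the unit disc and fixes infinity. So Theorem \ref{hard} extends to every order $q$ the boundary limit found by Lubinsky \cite{Lub} for $q=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} L. D. Abreu, H. G. Feichtinger, {\em Function spaces of polyanalytic functions}, in: Harmonic and Complex Analysis and its Applications, Birkh\"auser, 2014.

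\bibitem{ACDS} D. Alpay, F. Colombo, K. Diki, I. Sabadini, {\em Poly slice monogenic functions, Cauchy formulas and the $PS$-functional calculus}, arXiv preprint, 2020.

\bibitem{AHM} Y. Ameur, H. Hedenmalm, N. Makarov, {\em Berezin transform in polynomial Bergman spaces}, Comm. Pure Appl. Math. {\bf 63} (2010).

\bibitem{AKM} Y. Ameur, N.-G. Kang, N. Makarov, {\em Rescaling Ward identities in the random normal matrix model}, Constr. Approx. {\bf 50} (2019).

\bibitem{AKMW} Y. Ameur, N.-G. Kang, N. Makarov, A. Wennman, {\em Scaling limits of random normal matrix processes at singular boundary points}, J. Funct. Anal. {\bf 278} (2020).

\bibitem{Balk} M. B. Balk, {\em Polyanalytic Functions}, Akademie Verlag, Berlin, 1991.

\bibitem{Berman} R. J. Berman, {\em Bergman kernels for weighted polynomials and weighted equilibrium measures of $\cc^n$}, Indiana Univ. Math. J. {\bf 58} (2009).

\bibitem{CW} J. Cronvall, A. Wennman, {\em A direct approach to soft and hard edge universality for random normal matrices}, arXiv preprint, 2025.

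\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, second edition, Springer, 1983.

\bibitem{Haimi} A. Haimi, {\em Bulk asymptotics for polyanalytic correlation kernels}, J. Funct. Anal. {\bf 266} (2014), arXiv:1305.2030.

\bibitem{HH} A. Haimi, H. Hedenmalm, {\em The polyanalytic Ginibre ensembles}, J. Stat. Phys. {\bf 153} (2013), arXiv:1106.2975.

\bibitem{HH2} A. Haimi, H. Hedenmalm, {\em Asymptotic expansion of polyanalytic Bergman kernels}, J. Funct. Anal. {\bf 267} (2014).

\bibitem{HaW} A. Haimi, A. Wennman, {\em A central limit theorem for fluctuations in polyanalytic Ginibre ensembles}, arXiv:1612.07974.

\bibitem{HM} H. Hedenmalm, N. Makarov, {\em Coulomb gas ensembles and Laplacian growth}, Proc. Lond. Math. Soc. {\bf 106} (2013).

\bibitem{HW} H. Hedenmalm, A. Wennman, {\em Planar orthogonal polynomials and boundary universality in the random normal matrix model}, Acta Math. {\bf 227} (2021).

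\bibitem{Hor} L. H\"ormander, {\em An Introduction to Complex Analysis in Several Variables}, third edition, North-Holland, 1990.

\bibitem{Lub} D. S. Lubinsky, {\em Universality type limits for Bergman orthogonal polynomials}, Comput. Methods Funct. Theory {\bf 10} (2010).

\bibitem{Molag} L. D. Molag, {\em A pluricomplex error-function kernel at the edge of polynomial Bergman kernels}, arXiv:2604.04661.

\bibitem{ST} E. B. Saff, V. Totik, {\em Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Seo} S.-M. Seo, {\em Edge behavior of two-dimensional Coulomb gases near a hard wall}, Ann. Henri Poincar\'e {\bf 23} (2022).

\bibitem{Vas1} N. L. Vasilevski, {\em On the structure of Bergman and poly-Bergman spaces}, Integral Equations Operator Theory {\bf 33} (1999).

\bibitem{Vas2} N. L. Vasilevski, {\em Poly-Fock spaces}, Oper. Theory Adv. Appl. {\bf 117}, Birkh\"auser, 2000.

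\end{thebibliography}

\end{document}
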